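\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\hyp}{\mathbf H}
\newcommand{\BR}{\mathbf R}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\Si}{S^2_\infty}
\newcommand{\CC}{\mathcal C}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tL}{\tilde\Lambda}

\begin{document}

\title{Uniform 1-cochains and Canonical Least Area Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weakly uniform 1-cochain on a closed orientable atoroidal 3-manifold induces, in every Riemannian metric, a canonical pair of transverse genuine laminations whose leaves lift to least area planes, and that this pair collapses to a pseudo-Anosov flow. No transverse orientability is assumed. The main point is that least area planes spanning distinct stable circles at infinity never meet, even when the circles share an arc.
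\end{abstract}

\maketitle

\section{Introduction}

In [Co1], Coskunuzer straightened the coarse laminations which Calegari [Ca] associates to a uniform 1-cochain. He spanned their circles at infinity by least area planes, and obtained a pair of genuine laminations and a topological pseudo-Anosov flow. Nearby circles share arcs, so the usual exchange argument does not keep the planes apart. For this reason he assumed transverse orientability, which allows all the planes to be chosen from the same side, and he proposed a conjecture on intersections of least area planes as a way to remove the assumption. Later he called a form of it the Disjoint Planes Conjecture, and proved it when one of the two circles is known to span a unique plane [Co3].

The topological side of the problem was recently settled by Calegari and Loukidou [CL1], [CL2]. They obtain a pseudo-Anosov flow, and hence topological laminations, from any 1-cochain with coarsely connected level sets. Their construction takes place at infinity and does not produce least area leaves.

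Here we settle the geometric side, starting from their flow. The idea is that no choice of side is needed. Each circle spans a highest and a lowest least area plane, and we prove that the regions between them never overlap. The reason is global. The first variation formula gives an identity between the areas of all these planes, and an overlap would make one side of the identity strictly larger.

\subsection{Definitions}
Throughout, $M$ is a closed orientable 3-manifold which is \emph{atoroidal}: it is irreducible, and $G=\pi_1(M)$ contains no $\BZ^2$.

\begin{defn}
A \emph{weakly uniform 1-cochain} is an unbounded function $s:G\to\BR$ such that $s(g^n)=ns(g)$, the quantity $s(g)+s(h)-s(gh)$ is bounded, and $\{g:|s(g)|\le c\}$ is coarsely connected for large $c$.
\end{defn}

The term is from [Ca]; in [CL1] these are called uniform quasimorphisms. The uniform 1-cochains of [Co1] are also required to have coarsely simply connected level sets.

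If $s$ exists, then $G$ is infinite, and $M$ is hyperbolic by geometrization. We give $M$ an \emph{arbitrary} smooth Riemannian metric. Its universal cover $X$ is then $\hyp^3$ with a metric bi-Lipschitz to the hyperbolic one.

\begin{defn}
A disk is \emph{least area} if no map of a disk with the same boundary has smaller area. A \emph{least area plane} is a properly embedded plane in $X$ whose compact subdisks are least area. It \emph{spans} its limit set in $\Si$.
\end{defn}

\textbf{Notation:} $\Phi$ is the pseudo-Anosov flow which [CL2] associates to $s$ (Theorem \ref{CL}). The sign $+$ means stable and $-$ means unstable. $\CC^\pm$ is the family of circles at infinity of the lifted leaves of $\Phi$, where a leaf with $k\ge3$ prongs contributes $k$ circles (Section 3).

\subsection{Main Results}

\begin{thmA}
Let $M$ be a closed orientable atoroidal 3-manifold with a weakly uniform 1-cochain. For every Riemannian metric on $M$ there is a unique pair of genuine laminations $\Lambda^\pm$ with the following properties.
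\begin{enumerate}
\item The leaves of the lift $\tL^\pm$ are least area planes, and the circles they span are exactly those of $\CC^\pm$.
\item Every lamination of $X$ by least area planes which has a leaf spanning each circle of $\CC^\pm$ contains $\tL^\pm$.
\item $\Lambda^+$ and $\Lambda^-$ are transverse. A leaf of $\tL^+$ meets a leaf of $\tL^-$ in at most one line.
\item The pair collapses to $\Phi$. That is, there is a map $M\to M$, homotopic to the identity, whose lift sends leaves of $\tL^+$ and $\tL^-$ into stable and unstable leaves, each component of $X-(\tL^+\cup\tL^-)$ into an orbit, and each line of $\tL^+\cap\tL^-$ homeomorphically onto an orbit. Every orbit is the image of such a line.
\end{enumerate}
\end{thmA}

Thus both transverse orientability and coarse simple connectivity can be dropped from Theorem A of [Co1] while keeping the least area leaves, and the laminations become canonical.

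\medskip
\textbf{Outline of the Proof:}
\begin{enumerate}
\item The leaf space of $\Phi$ is a tree, and its branches give nested quasidisks in $\Si$.
\item Each quasidisk determines a largest and a smallest half-space bounded by a least area plane, with uniform estimates.
\item We prove the area identity, and deduce that planes belonging to different leaves are disjoint. This gives $\Lambda^\pm$.
\item We use the extremal property of the leaves to prove transversality, and then construct the collapsing map.
\end{enumerate}

Step 3 proves the Disjoint Planes Conjecture for distinct circles of either family:

\begin{thmB}
Let $\Phi$ be a pseudo-Anosov flow without perfect fits on a closed orientable hyperbolic 3-manifold, with any Riemannian metric. Any two least area planes spanning distinct circles of $\CC^+$ are disjoint, and all but countably many circles of $\CC^+$ span exactly one least area plane. The same holds for $\CC^-$.
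\end{thmB}

\section{Preliminaries}

\subsection{Pseudo-Anosov flows}
The cochain enters only through the following result. It is part of the $G$-Equivalence Theorem of [CL2], whose proof also uses work of Kim and of Calegari--Zung.

\begin{thm}[Calegari--Loukidou]\label{CL}
A weakly uniform 1-cochain $s$ on a closed orientable hyperbolic 3-manifold gives rise to a pseudo-Anosov flow $\Phi$ without perfect fits, unique up to orbit equivalence, such that $s$ restricts coarsely to a quasi-isometry from each lifted orbit to $\BR$. Every pseudo-Anosov flow without perfect fits on the manifold arises in this way.
\end{thm}

Orbits and leaves will always be taken in $X$. We use the following known properties of such a flow, stated for the stable foliation. For (F1) and (F3) see [Fe1] and [Fe2, Theorems B, D, F].

\begin{itemize}
\item[(F1)] The leaf space $T$ is a topological $\BR$-tree, and compact subsets of $X$ project into finite subtrees. The leaf $L_t$, $t\in T$, is either a plane (\emph{regular}), or a union of $k\ge3$ half-planes along an orbit (\emph{singular}). The set of singular leaves is countable and nonempty. The stabilizer of a leaf is trivial or infinite cyclic, and is nontrivial for a singular leaf.
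\item[(F2)] Each regular leaf, and each half-plane of a singular leaf, is dense in $M$. This follows from transitivity of $\Phi$ [Mo].
\item[(F3)] Orbits are uniform quasigeodesics, and their forward and backward endpoints $e^+,e^-$ vary continuously. Two orbits have the same $e^+$ (resp.\ $e^-$) exactly when they lie in one stable (resp.\ unstable) leaf. No point is both a forward and a backward endpoint. A stable and an unstable leaf share at most one orbit. Leaves are uniformly quasi-isometrically embedded. A regular leaf, or a union of two half-planes of a singular leaf, is uniformly quasi-isometric to $\hyp^2$, and its limit set consists of the endpoints of its orbits.
\end{itemize}

\subsection{Least area surfaces}
We also use the following standard facts; see [MY], [FHS], [Ga].

\begin{itemize}
\item[(M1)] Two distinct least area planes meet in a locally finite graph. They are transverse along its edges. At a vertex there are at least four sectors of one plane, lying alternately on the two sides of the other. In particular, the planes cannot touch without crossing.
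\item[(M2)] (Exchange and roundoff.) This graph contains no closed curve, so it has no compact component. Hence least area planes with disjoint limit sets are disjoint.
\item[(M3)] A smooth simple closed curve in the boundary of a strictly convex Riemannian 3-ball bounds an embedded least area disk. A sequence of embedded least area disks whose boundaries go to infinity subconverges smoothly to a possibly empty lamination by planes whose subdisks are least area ([Ga], [Co1, Lemma 4.1]).
\item[(M4)] Suppose an infinite cyclic group $\Gamma\subset G$ preserves a least area plane $P$ and its sides. Then each compact essential subannulus of $P/\Gamma$ has least area among maps of annuli into $X/\Gamma$ with the same boundary. Indeed, lift $m$ periods of a competitor, close them up with two disks whose area is independent of $m$, and let $m\to\infty$.
\end{itemize}

\section{The Circles at Infinity}

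A \emph{branch at $t$} is a component $\beta$ of $T-\{t\}$. Let $U_\beta\subset X$ be its preimage. The frontier $F_\beta$ of $U_\beta$ is called a \emph{face}. It is $L_t$ if $t$ is regular, and a union of two adjacent half-planes of $L_t$ otherwise. Let $C_\beta$ be the limit set of $F_\beta$. These circles form the family $\CC^+$, and $\CC^-$ is defined in the same way. We write $e^+(t)$ for the forward endpoint of a stable leaf, and $e^-(t')$ for the backward endpoint of an unstable leaf.

\begin{lem}\label{circles}
\begin{enumerate}
\item There is $\kappa$ such that each $C_\beta$ is a $\kappa$-quasicircle, and $F_\beta$ is at uniformly bounded Hausdorff distance from the convex hull of $C_\beta$. The limit set of $U_\beta$ is the closure of one component $D_\beta$ of $\Si-C_\beta$.
\item If $\gamma\subset\beta$ then $D_\gamma\subset D_\beta$. Disjoint branches have disjoint disks, and distinct faces have distinct circles.
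\item If $\beta$ is a stable branch at $t$ and $\beta'$ is an unstable branch at $t'$, then $C_\beta\cap C_{\beta'}\subset\{e^+(t),e^-(t')\}$. The intersection is empty if $L_t\cap L_{t'}=\emptyset$. The set $C_{\beta'}\cap D_\beta$ is connected or empty.
\end{enumerate}
\end{lem}

\begin{proof}
A quasi-isometric embedding $\hyp^2\to\hyp^3$ extends to a quasi-M\"obius embedding of the circle, whose image is a quasicircle by Ahlfors' criterion. The disk $F_\beta\cup C_\beta$ separates the two sides of $C_\beta$ in $X\cup\Si$. With the Morse lemma, this proves (1) and the assertions about disks in (2). By (F3), $e^+(t)$ lies on no circle of another stable leaf, and $e^-$ is injective on the orbits of $L_t$. This completes (2).

The first two assertions of (3) follow from (F3). The last is clear if the circles share at most one point. If they share two, the faces share an orbit. This orbit cuts $F_{\beta'}$ into two halves, whose forward endpoints form the two arcs of $C_{\beta'}-C_\beta$. By the local model of the foliations, at most one half lies in $U_\beta$.
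\end{proof}

\section{Spanning Quasicircles by Least Area Planes}

Properly embedded least area planes in cocompact metrics were constructed by Soma [So] and Coskunuzer [Co2]. We need planes which are \emph{uniformly} proper, so we give a construction.

In the next two lemmas, $\hyp^3$ carries a smooth metric which is $L$-bi-Lipschitz to the hyperbolic one, and $\Delta$ is an embedded least area disk for this metric. All measurements are hyperbolic. Thus a subdisk of $\Delta$ has at most $L^4$ times the area of any disk with the same boundary. In particular, the area $b(r)$ of an intrinsic $r$-ball missing $\partial\Delta$ satisfies $b\le L^4(b')^2/4\pi$, so $b(1)\ge\pi/L^4$.

The first lemma is a version of results of Gabai [Ga] and Bangert--Lang [BL].

\begin{lem}\label{hull}
$\Delta$ lies within a distance $R_0=R_0(L)$ of the convex hull of $\partial\Delta$.
\end{lem}

\begin{proof}
Take a hyperbolic half-space containing $\partial\Delta$, and let $z\in\Delta$ be farthest from it, at distance $d$. We must bound $d$. Consider the geodesic through $z$ perpendicular to the boundary of the half-space. Let $r$ be the distance to this geodesic, and let $\tau$ be the projection to it, with $\tau(z)=0$ and $\tau\ge d$ on the half-space. Then $|\nabla\tau|=1/\cosh r$. On $\Delta$ we have $\cosh r\,\sinh(d-\tau)\le\sinh d$, so $\cosh r\le2e^\tau$ where $\tau\le d-1$.

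For a regular value $t\in(0,d-1]$, let $\Delta_t$ be the component of $\Delta\cap\{\tau\le t\}$ containing $z$, with its holes filled in $\Delta$. Its area $a(t)$ is nondecreasing. The curve $\partial\Delta_t$ bounds a domain in the geodesic plane $\{\tau=t\}$, of area at most $4\pi e^t$. Since $r$ has Laplacian at least 1 in that plane, this area is also at most $2\pi\cosh\rho+\ell(t)$, where $\ell(t)$ is the length of $\partial\Delta_t\cap\{r\ge\rho\}$. The coarea formula gives $\int_t^{t+1}\ell\le a(t+1)/\cosh\rho$. Choosing $\cosh\rho=e^2L^4$, we get
\[
a(t)\le4\pi L^4e^t,\qquad a(t)\le c+e^{-2}a(t+1),
\]
with $c=c(L)$. For generic $t\le d/2$, apply the second inequality $\lfloor d-1-t\rfloor\ge t-2$ times, and then the first. This gives $a(t)\le2c+4\pi L^4e^2$. But $\Delta_t$ contains at least $t/2-1$ disjoint intrinsic unit balls. So $d$ is bounded.
\end{proof}

\begin{lem}\label{proper}
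Suppose $\partial\Delta$ is a round circle. For each $r$ there is $r'=r'(L,r)$ such that, for every $o$, any two points $x,y\in\Delta\cap B(o,r)$ are joined by a path in $\Delta\cap B(o,r')$.
\end{lem}

\begin{proof}
Choose hyperbolic half-spaces $A_1,\dots,A_m$ which contain $B(o,r+R_0+1)$ and have no common point at infinity. Up to isometry, the choice depends only on $r+R_0$, and we may move it slightly to make it transverse to $\Delta$. The component of $\Delta\cap A_j$ containing $x$ reaches $\partial\Delta$. Otherwise $x$ would lie in a subdisk with boundary in $\partial A_j$, contrary to Lemma \ref{hull}. The same holds for $y$, and $\partial\Delta\cap A_j$ is connected. So $x$ and $y$ are joined in each $\Delta\cap A_j$.

Now suppose $x,y$ are joined in $\Delta\cap A$ and in $\Delta\cap A'$, where $A,A'$ are convex. Take a thin neighborhood of the two paths and fill in its holes, to get a subdisk $\Delta'$. The convex hull of two intersecting convex sets lies within a universal distance of their union. So by Lemma \ref{hull}, the open neighborhoods $N_c(A)$ and $N_c(A')$ cover $\Delta'$, for some $c=c(L)$. As $H_1(\Delta')=0$, the Mayer--Vietoris sequence shows that $x,y$ are joined in $\Delta\cap N_c(A)\cap N_c(A')$. The set $N_c(A)\cap N_c(A')$ is again convex. By induction, $x$ and $y$ are joined within the bounded set $\bigcap_jN_{mc}(A_j)$.
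\end{proof}

We return to $X$ and its metric. From now on a \emph{half-space} is the closure of one side of a least area plane. For an open Jordan domain $D\subset\Si$, put $D^*=\Si-\overline D$. The idea of approximating a circle from one side to get an outermost plane is taken from [Co3].

\begin{thm}\label{outer}
There are a constant $R_1$ and an increasing function $\rho$ with the following property. For each $\kappa$-quasidisk $D$ there is a half-space $H(D)$, with limit set $\overline D$, which contains every least area plane and every half-space whose limit set lies in $\overline D$. Its boundary $P$ is within Hausdorff distance $R_1$ of the convex hull of $\partial D$, and
\begin{equation}\label{good}
d_P(x,y)\le\rho(d(x,y))\qquad\text{for all }x,y\in P.
\end{equation}
\end{thm}

\begin{proof}
First we span a $\kappa$-quasicircle by some plane with these estimates. A $\kappa$-quasiconformal map of $\Si$ extends to a uniformly bi-Lipschitz diffeomorphism of $\hyp^3$ [Mc, Theorem 2.5]. After pulling back the metric, we may assume that the circle bounds a hyperbolic plane $\Pi$, and that the metric is $L$-bi-Lipschitz to the hyperbolic one, with $L$ uniform.

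Fix $o\in\Pi$. Keep the metric on $B(o,n)$, and interpolate it to be hyperbolic outside $B(o,n+1)$. By (M3), the circle $\Pi\cap\partial B(o,n+2)$ bounds an embedded least area disk $\Delta_n$ in $B(o,n+2)$. It is least area in the whole space, since retraction to this ball does not increase area. It lies in $N_{R_0}(\Pi)$, and it has intersection number $\pm1$ with each geodesic orthogonal to $\Pi$ at a point of $B(o,n)$.

In a ball missing $\partial\Delta_n$, each component of $\Delta_n$ has area at most $L^4$ times that of the boundary sphere. Together with Lemma \ref{proper} and the lower bound for $b(1)$, this gives \eqref{good} for $\Delta_n$ on any fixed compact set, once $n$ is large. Hence the limit lamination of (M3) is a single properly embedded plane, and the convergence has multiplicity one. This plane has the required estimates, and it separates the two sides of the circle.

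Now choose $\kappa$-quasidisks $D_n$ with $\overline D_{n+1}\subset D_n$ and $\bigcap D_n=\overline D$. Span $\partial D_n$ as above, and let $A_n$ be the half-space on the side of $D_n$. By (M2), $A_{n+1}\subset\Int A_n$, and $A_n$ contains every least area plane with limit set in $\overline D$. Put $H(D)=\bigcap A_n$. Its boundary is the limit of the planes $\partial A_n$, and inherits the estimates. Finally, if a half-space $A$ has limit set in $\overline D$, then the connected set $X-H(D)$ misses $\partial A$ and is not contained in $A$. So $A\subset H(D)$.
\end{proof}

Put $K(D)=X-\Int H(D^*)$. The extremal property shows that $K(D)\subset H(D)$, and that both are $G$-equivariant and increasing in $D$.

Call a least area plane, or a half-space bounded by it, \emph{good} if it satisfies \eqref{good}. As in the proof above, good half-spaces whose boundaries meet a fixed compact set subconverge smoothly, with multiplicity one, to a good half-space. In particular, good planes have uniform tubular neighborhoods and uniformly bounded area in balls of a given radius.

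\begin{lem}\label{finger}
If $P$ is a least area plane, then every component $Q$ of $P\cap\Int K(D)$ accumulates at a point of $D$.
\end{lem}

\begin{proof}
By construction, $\Int K(D)$ is an increasing union of half-spaces $E_n$ whose limit sets lie in $D$. If $Q$ does not accumulate in $D$, then $Q\cap\partial E_n$ is compact, hence empty by (M2). So $Q\subset E_n$ for large $n$. Then $Q$ is closed in $X$, so $Q=P$, and its limit set lies in $D$. This is a contradiction.
\end{proof}

For a branch $\beta$ at $t$, put
\[
H_\beta=H(D_\beta),\qquad K_\beta=K(D_\beta),\qquad
H^\circ_\beta=\overline{\textstyle\bigcup_{\gamma\subsetneq\beta}H_\gamma},
\]
where $\gamma$ runs over branches. An arc from $t$ into $\beta$ gives a cofinal chain of such $\gamma$. So $H_\beta^\circ$ is a monotone limit of good half-spaces, and is good.

\begin{lem}\label{order}
There is a constant $R$ such that the following hold.
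\begin{enumerate}
\item $K_\beta\subset H_\beta^\circ\subset H_\beta$. All three agree with $U_\beta$ outside $N_R(F_\beta)$, and their boundaries are within Hausdorff distance $R$ of $F_\beta$.
\item If $\gamma\subsetneq\beta$, then $K_\gamma\subset\Int K_\beta$ and $H_\gamma\subset\Int H_\beta$. If $\beta\cap\gamma=\emptyset$, then $H_\beta\subset X-\Int K_\gamma$, with equality for the two branches at a regular point.
\item $\Int K_\beta=\bigcup_{\gamma\subsetneq\beta}K_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) follows from Lemma \ref{circles}(2) and (M1). Part (1) for $K_\beta$ and $H_\beta$ follows from Theorem \ref{outer}, since a point far from the convex hull of $C_\beta$ is joined to $\Si-C_\beta$ by a ray staying far from it.

The limit $K'\subset K_\beta$ of the $K_\gamma$ is a good half-space. It contains every point of $U_\beta$ far from $F_\beta$, because $U_\beta=\bigcup U_\gamma$. So $X-\Int K'$ has limit set in $\overline{D_\beta^*}$, and lies in $H(D^*_\beta)$. Hence $K'=K_\beta$. This proves (3) and $K_\beta\subset H^\circ_\beta$. The estimates for $H^\circ_\beta$ follow from these inclusions and the fact that each point of $F_\beta$ is a limit of points of the $F_\gamma$.
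\end{proof}

\section{Genuine Laminations}

We work with the stable tree $T$; the unstable case is identical. Put
\[
Y_t=X-\bigcup_{\beta\text{ at }t}\Int K_\beta .
\]
This closed set lies within distance $R$ of $L_t$. By Theorem \ref{outer}, it contains every least area plane spanning a circle of $L_t$.

\begin{thm}\label{disjoint}
The sets $Y_t$, $t\in T$, are pairwise disjoint.
\end{thm}

In outline, we attach to each orbit of points of $T$ the difference between the areas of the planes $\partial H_\beta^\circ$ and $\partial K_\beta$. These differences add up to zero (Lemma \ref{balance}). If the theorem failed, each would be nonnegative and some would be positive (Lemma \ref{sign}).

Fix a smooth function $\varphi\ge0$, supported in an open ball $B=B(o,r)$, with $\sum_{g\in G}\varphi\circ g=1$. Put $B'=B(o,r+1)$. For a good half-space $A$ and for $t\in T$, define
\[
a(A)=\int_{\partial A}\varphi,\qquad
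J(t)=\sum_{\beta\text{ at }t}\bigl(a(H^\circ_\beta)-a(K_\beta)\bigr).
\]

\begin{lem}\label{variation}
There are $v_0,C>0$ as follows. Let $A\subset A'$ be good half-spaces with $v=\vol((A'-A)\cap B')\le v_0$. If neither boundary meets $B$, then $A'-A$ misses $B$. Otherwise, near $B$, the set $A'-A$ is the region under a normal graph over $\partial A$ of $C^1$ norm at most $Cv$, and
\[
\Bigl|a(A')-a(A)-\int_{A'-A}\langle\nabla\varphi,\nu\rangle\Bigr|\le Cv^2,
\]
where $\nu$ is the gradient of the distance to $A$. In particular $a(A')-a(A)=O(v)$.
\end{lem}

\begin{proof}
The first assertion holds if $v_0<\vol B$. In the other case, any limit of such pairs with $v\to0$ has $A=A'$, by (M1). So for small $v$, near $B'$ the plane $\partial A'$ is the normal graph over $\partial A$ of a smoothly small function $h\ge0$. Both planes are minimal, so $h$ satisfies a linear uniformly elliptic equation with uniformly controlled coefficients. The Harnack inequality and the gradient estimate give $h+|\nabla h|\le Cv$ near $B$.

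Since $\partial A$ is minimal, $\operatorname{div}\nu=O(v)$ under the graph. The unit normal $n$ of $\partial A'$ satisfies $\langle\nu,n\rangle=1-O(v^2)$. Now apply the divergence theorem to $\varphi\nu$ on $A'-A$.
\end{proof}

Fix a finite subtree $T_0$ containing every leaf which meets $B(o,r+R+2)$. If $\beta$ is based outside $T_0$, the three planes of $\beta$ miss $B'$. By taking limits, the same holds if $\beta\cap T_0=\emptyset$. So only branches which are based on $T_0$ and meet $T_0$ contribute to $J$.

\begin{lem}\label{balance}
$\sum_{t\in T}J(t)=0$, and the sum converges absolutely.
\end{lem}

\begin{proof}
Orient an edge of $T_0$ and identify it with $[0,1]$. Let $\beta_u^-$ and $\beta_u^+$ be the branches at $u$ pointing backward and forward along it. The half-spaces $A_u=H_{\beta_u^-}$ increase with $u$ and have disjoint boundaries. By Lemma \ref{order} and the density of regular points, their one-sided limits are
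\[
A_{u-}=H^\circ_{\beta_u^-},\qquad A_{u+}=X-\Int K_{\beta_u^+}.
\]
The \emph{gaps} $A_{u+}-A_{u-}$ are disjoint, so their volumes in $B'$ have finite sum. By Lemma \ref{variation}, the jumps $a(A_{u+})-a(A_{u-})$ are absolutely summable. Let $E$ be the union of the planes $\partial A_u$ with $A_{u-}=A_{u+}$, and let $n$ be their outward normal. Up to a null set, $A_{1-}-A_{0+}$ is the disjoint union of $E$ and the gaps. We claim that
\begin{equation}\label{edge}
a(A_{1-})-a(A_{0+})-\sum_{0<u<1}\bigl(a(A_{u+})-a(A_{u-})\bigr)=\int_E\langle\nabla\varphi,n\rangle\,d\!\vol .
\end{equation}

Given $\eta\in(0,v_0)$, choose $0=u_0<\dots<u_m=1$ so that each $A_{u_{j+1}-}-A_{u_j+}$ has volume $v_j\le\eta$ in $B'$. The left side of \eqref{edge} is the sum of the analogous expressions for the intervals $(u_j,u_{j+1})$. Apply Lemma \ref{variation} to such an interval, and to each gap inside it. On $B$, the normal $n$ and the fields $\nu$ of these gaps differ from the field $\nu$ of the interval by $O(v_j)$. So \eqref{edge} holds on this interval up to $O(v_j^2)$. The total error is $O(\eta)$, which proves the claim.

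Now add \eqref{edge} over all edges of $T_0$, each with both orientations. The left sides add up to $\sum_tJ(t)$. To describe the right sides, consider all branches $\beta$ at regular points with $H_\beta^\circ=H_\beta$. Let $Z(x)$ be the sum of the outward normals of those $H_\beta$ whose boundary passes through $x$. The field $Z$ is $G$-invariant. Almost everywhere on $B$ it is the sum of the finitely many fields $1_En$, so it is measurable and essentially bounded. Unfolding over a fundamental domain $\Omega$ gives
\[
\sum_tJ(t)=\int_X\langle\nabla\varphi,Z\rangle
=\int_\Omega\Bigl\langle\nabla\sum_g\varphi\circ g,\,Z\Bigr\rangle=0.\qedhere
\]
\end{proof}

The next lemma compares areas across gaps of finite volume, a device familiar from minimal laminations of tori [Ba].

\begin{lem}\label{sign}
If $t$ is regular, then $\sum_{t'\in Gt}J(t')\ge0$. If $t$ is singular and $d(\partial K_\beta,\partial H_\beta^\circ)>0$ for each branch $\beta$ at $t$, then $\sum_{t'\in Gt}J(t')>0$.
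\end{lem}

\begin{proof}
Let $\Gamma$ be the finite index subgroup of the stabilizer of $t$ which preserves each branch at $t$. In $N=X/\Gamma$, consider the planes or annuli $S_\beta=\partial K_\beta/\Gamma$ and $S'_\beta=\partial H^\circ_\beta/\Gamma$. The functions $\varphi_g=\sum_{\gamma\in\Gamma}\varphi\circ g\gamma$, indexed by $G/\Gamma$, form a partition of unity on $N$. Our sum is a positive multiple of
\[
\mathcal A=\sum_{g\in G/\Gamma}J(gt)=\sum_{g\in G/\Gamma}\ \sum_{\beta\text{ at }t}\Bigl(\int_{S'_\beta}\varphi_g-\int_{S_\beta}\varphi_g\Bigr).
\]
We proceed in four steps.

\smallskip
\emph{Step 1: Matching the ends.}
Discard the finitely many cosets for which $gt$ is a vertex of $T_0$. If $g^{-1}B$ meets one of the planes, then $gt$ is interior to an edge of $T_0$, which runs through two branches $g\beta,g\beta'$. Only the planes of $\beta$ and $\beta'$ meet $g^{-1}B'$. The region between $H^\circ_\beta$ and $K_{\beta'}$, and the region between $H^\circ_{\beta'}$ and $K_\beta$, are carried by $g$ to gaps of this edge. So their volumes in $g^{-1}B'$ have finite sum over the cosets.

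By Lemma \ref{variation}, outside a compact subset of $N$ the surfaces therefore come locally in two pairs: $S'_\beta$ is a normal graph over $S_{\beta'}$, and $S'_{\beta'}$ is a normal graph over $S_\beta$. The height $h$ tends to zero at infinity, and $|h|+|\nabla h|$ is integrable.

Replace $h$ by $\chi h$, where $\chi$ is a smooth, compactly supported, 1-Lipschitz cutoff equal to 1 on a large compact set. This turns $S'_\beta$ into an embedded surface $A_\beta$. Since $\sum_g|\nabla\varphi_g|$ is bounded, it changes $\mathcal A$ by $O(\int_{\chi\ne1}|h|+|\nabla h|)$. The unions $\bigcup A_\beta$ and $\bigcup S_\beta$ agree outside a compact set. Writing $|\cdot|$ for area inside a sufficiently large compact set, we conclude that
\begin{equation}\label{cut}
\sum_\beta|A_\beta|-\sum_\beta|S_\beta|\longrightarrow\mathcal A\qquad\text{as }\chi\to1.
\end{equation}

\smallskip
\emph{Step 2: Regular points.}
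Here there are only two branches $\beta,\beta'$, and $A_\beta$ agrees with $S_{\beta'}$ outside a compact set. So $|A_\beta|\ge|S_{\beta'}|$, by definition if $\Gamma$ is trivial, and by (M4) otherwise. The same holds with $\beta,\beta'$ exchanged. Thus $\mathcal A\ge0$.

\smallskip
\emph{Step 3: Exchanging annuli.}
Let $t$ be singular. Then $N$ is an open solid torus, and $L_t/\Gamma$ consists of $k\ge3$ mutually diverging half-open annuli $Q_1,\dots,Q_k$ attached to a circle. Number the branches so that $F_{\beta_i}/\Gamma=Q_{i-1}\cup Q_i$, and write $S_i,S_i',A_i$ for the annuli of $\beta_i$. Label the end of $S_i$ along $Q_{i-1}$ by $2i-1$, and its end along $Q_i$ by $2i$, with labels modulo $2k$. Far out along $Q_i$, the two branches in Step 1 are $\beta_i$ and $\beta_{i+1}$. Hence
\[
S_i\text{ has ends }(2i-1,2i),\qquad A_i\text{ has ends }(2i-2,2i+1).
\]

Outside a compact set, the $2k$ ends cut $N$ into $2k$ regions in cyclic order: the sets $K_{\beta_i}/\Gamma$, and the parts of $Y_t/\Gamma$ along the $Q_i$. Since $N$ has one end, each side of an embedded annulus with ends $(a,c)$ agrees, up to a compact set, with the union of the regions in one of the two cyclic intervals between $a$ and $c$. So if $a,b,c,d$ are distinct and in cyclic order, such an annulus separates $b$ from $d$.

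\smallskip
\textbf{Claim:} \emph{In this situation, embedded annuli $A,A'$ with ends $(a,c)$ and $(b,d)$ can be replaced by embedded annuli with ends $(a,b)$ and $(c,d)$, with an arbitrarily small increase in total area.}
\smallskip

Make $A$ and $A'$ transverse. If some intersection curve is null-homotopic, take a disk of smallest area among the disks which such curves bound in $A$ or $A'$. It is innermost. Substitute it for the disk with the same boundary in the other annulus, and push it off. This keeps both annuli embedded and reduces the number of curves, at arbitrarily small cost in area. So we may assume that all the curves are essential. At least one remains, since $A$ separates the ends of $A'$.

Form a graph with a vertex for each curve and an edge for each annular piece of $A$ or $A'$. Then $A$ and $A'$ are edge-disjoint paths with a common vertex. Switch at this vertex and delete loops. We get edge-disjoint simple paths from $a$ to $b$ and from $c$ to $d$, which proves the Claim.

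\smallskip
\emph{Step 4: Singular points.}
Far out along $Q_1$, the annulus $S_1'$ approaches $S_2$, and so by hypothesis it stays a definite distance from $S_2'$. Hence $S_1'\cap S_2'$ is compact, and equals $A_1\cap A_2$ once $\chi=1$ on a large enough set. It is nonempty by Step 3. By (M1) and (M2), its components are essential curves of transverse intersection. There is only one, since otherwise we could exchange two subannuli and round off, contrary to (M4).

Cut $A_1$ and $A_2$ along this curve, reglue them to embedded annuli with ends $(0,2)$ and $(3,5)$, and round the corners. This saves an area $\eta>0$ which is independent of $\chi$. Then, for $i=3,\dots,k$, use the Claim with $A_i$ to make the replacement
\[
(2i-3,2i-1),\ (2i-2,2i+1)\ \longrightarrow\ (2i-3,2i-2),\ (2i-1,2i+1).
\]
Finally, replace $(2k-1,1),(0,2)$ by $(2k-1,0),(1,2)$. We now have, for each $i$, an annulus which agrees with $S_i$ outside a compact set. Its area is at least $|S_i|$, by (M4). Therefore $\sum|A_i|-\eta\ge\sum|S_i|$, and \eqref{cut} gives $\mathcal A\ge\eta$.
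\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
Suppose $x\in Y_t\cap Y_{t'}$ with $t\ne t'$. In the interior of $[t,t']$ choose regular points $u,u'$, in this order, such that $(u,u')$ is the image of an open nonsingular flow box $V$. Let $\delta$ be the branch at $u$ containing $u'$, and let $\delta'$ be the branch at $u'$ containing $u$. By Lemma \ref{order}(2), $x\notin K_\delta\cup K_{\delta'}$. So some ball $B_0$ about $x$ misses both.

Suppose a face $F_\beta$ meets $V$. Then $\beta$ is based in $(u,u')$ and contains one of the endpoints, say $u'$. So $\beta\subset\delta$, and $\beta$ properly contains the branch at $u'$ opposite to $\delta'$. Hence $K_\beta\subset K_\delta$ and $H_\beta^\circ\supset X-\Int K_{\delta'}$. It follows that $B_0\subset H^\circ_\beta-K_\beta$.

By (F2) and compactness, every face meets a translate of $V$ within a uniform distance of each of its points. So for every branch $\beta$, the set $H^\circ_\beta-K_\beta$ contains a translate of $B_0$ within a uniform distance of each point of $\partial K_\beta$. This implies $d(\partial K_\beta,\partial H_\beta^\circ)>0$. Otherwise, translates would converge to two distinct nested half-spaces whose boundaries touch, contrary to (M1).

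Singular leaves exist, so Lemma \ref{sign} now gives $\sum_tJ(t)>0$. This contradicts Lemma \ref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Only countably many of the disjoint sets $Y_t$ have interior. For every other regular $t$, the set $Y_t$ is a single plane, which is then the only least area plane spanning its circle. Theorem \ref{disjoint} also gives disjointness for circles of different leaves.

It remains to show that $H_{\beta_i}\cap H_{\beta_j}=\emptyset$ for distinct branches at a singular point $t$. These half-spaces are not nested and do not cover $X$. So if they meet, their boundaries cross transversely at some point $x$.

We use the notation of Lemma \ref{sign}. The set $Y_t/\Gamma$ has finite volume, because distinct translates of $Y_t$ are disjoint. By Lemma \ref{variation}, $\partial H_{\beta_i}/\Gamma$ is, outside a compact set, a graph over $S_i$ with $|h|+|\nabla h|$ integrable. As in Step 1, either annulus can be cut off to agree with the other. Both satisfy (M4), so the limiting difference of their areas is zero. Hence, cutting off $\partial H_{\beta_i}/\Gamma$ and $\partial H_{\beta_j}/\Gamma$, we get annuli with the ends of $S_i$ and $S_j$, and with total area arbitrarily close to $|S_i|+|S_j|$.

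Make these annuli transverse, without moving them near $x$. Their ends are unlinked, so they have an even number of essential intersection curves. If the curve through $x$ is trivial, exchange the disks it bounds. Otherwise, exchange the subannuli between it and another essential curve. Rounding at $x$ saves a fixed amount of area, contrary to (M4).
\end{proof}

\begin{lem}\label{map}
Each $x\in X$ lies in $Y_{f(x)}$ for a unique $f(x)\in T$. The map $f:X\to T$ is equivariant and continuous, and $f^{-1}(\beta)=\Int K_\beta$ for every branch $\beta$.
\end{lem}

\begin{proof}
Let $x\in L_{t_0}$, and call a branch \emph{outward} if it does not contain $t_0$. By Lemma \ref{order}, the outward branches $\beta$ with $x\in\Int K_\beta$ are nested, and their faces pass within $R$ of $x$. If there are none, then $x\in Y_{t_0}$. Otherwise their base points form an arc starting at $t_0$ in a finite subtree. By Lemma \ref{order}(3) this arc has no last point, so it has the form $[t_0,t)$. Suppose $x\in\Int K_\beta$ for the inward branch $\beta$ at $t$. Then $x\in K_\gamma$ for the inward branch $\gamma$ at some $u\in(t_0,t)$, which is impossible by Lemma \ref{order}(2). So $x\in Y_t$. Uniqueness is Theorem \ref{disjoint}.

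Next, let $\beta$ be a branch at any point $t$, and suppose $f(x)\in\beta$. Then $x\notin Y_t$, so $x\in\Int K_{\beta'}$ for some branch $\beta'$ at $t$. If $\beta'\ne\beta$, then $\beta'$ lies in a branch at $f(x)$, contrary to $x\in Y_{f(x)}$. Since $Y_t$ and the sets $\Int K_\beta$ partition $X$, we get $f^{-1}(\beta)=\Int K_\beta$. Finally, $f$ maps compact sets into finite subtrees, whose topology is generated by branches. So $f$ is continuous.
\end{proof}

\begin{thm}\label{genuine}
$\tL^+=\bigcup_\beta\partial K_\beta$ covers a genuine lamination $\Lambda^+$ of $M$, which satisfies (1) and (2) of Theorem A.
\end{thm}

\begin{proof}
The planes $\partial K_\beta$ are pairwise equal or disjoint, by Theorem \ref{disjoint} and (M1). Suppose $x_n\in\tL^+$ and $x_n\to x\in Y_t$. Each $x_n$ lies in $K_\beta$ for one of the finitely many branches $\beta$ at $t$. So $x\in K_\beta\cap Y_t=\partial K_\beta$ for some such $\beta$. Thus $\tL^+$ is a closed invariant union of disjoint good planes, and it covers a lamination of $M$.

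The leaves lift to properly embedded planes in $X\cong\BR^3$. So they are $\pi_1$-injective, none is a sphere or a torus, and the complementary regions are irreducible. An end-compression would put one lifted leaf on both sides of an arbitrarily thin region, contrary to the uniform tubular neighborhoods. So $\Lambda^+$ is essential [GO]. For singular $t$, the complementary region $\Int Y_t$ has at least three boundary planes, and so it does not cover an $I$-bundle. Hence $\Lambda^+$ is genuine.

Property (1) holds by construction. By Lemma \ref{order}(3) and Theorem B, every leaf is a limit of planes which are the only ones spanning their circles. This gives (2).
\end{proof}

Define $\Lambda^-$ in the same way. Properties (1) and (2) determine the pair uniquely.

\section{Transversality and the Pseudo-Anosov Flow}

Let $f^\pm:X\to T^\pm$ be the maps of Lemma \ref{map}. In this section, primed objects are unstable.

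\begin{thm}\label{transverse}
Let $\beta,\beta'$ be branches at $t\in T^+$ and $t'\in T^-$. If $P=\partial K_\beta$ and $P'=\partial K_{\beta'}$ meet, then they meet transversely in a single line, which joins $e^-(t')$ to $e^+(t)$.
\end{thm}

\begin{proof}
Write $C=C_\beta$ and $C'=C_{\beta'}$.

\smallskip
\emph{Step 1: The intersection is transverse.}
The plane $P'$ is good and quasiconvex, so it is quasi-isometrically embedded. Hence points of $P'$ near a point $\zeta\in C'$ are joined by paths of $P'$ near $\zeta$. It follows that exactly one component of $P'-P$ accumulates on any given component of $C'-C$. By Lemmas \ref{finger} and \ref{circles}(3), the set $Q=P'\cap\Int K_\beta$ is connected. Now $P\cap P'$ is a forest without terminal vertices, so the sectors at any vertex lie in different components of $P'-P$. At least two of them would lie in $Q$. So there are no vertices.

Thus $P\cap P'$ is a union of lines, all in the frontier of $Q$. Each such line $\ell$ bounds a half-plane $Q'_\ell\subset P'$ on the side away from $Q$, and this half-plane is a component of $P'-P$. Each end of $\ell$ converges to a point of the finite set $C\cap C'$.

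\smallskip
\emph{Step 2: The two ends of $\ell$ are distinct.}
Suppose both are $\xi$. Then only one side of $\ell$ in $P'$ accumulates on the connected set $C'-\{\xi\}$. This is the side containing $Q$, so $Q'_\ell$ has limit set $\{\xi\}$. The point $\xi$ lies in no $D_\gamma$ with $\gamma$ a branch at $t$, so Lemma \ref{finger} gives $Q'_\ell\subset Y_t$. Symmetrically, $\ell$ bounds a half-plane of $P$ which lies in $Y_{t'}$.

Take $x_n\in\ell$ going to infinity, and $g_n\in G$ with $g_nx_n\to x$. The leaves $P_\infty$ and $P'_\infty$ through $x$ are transverse, by Step 1. After passing to a subsequence, the sets $g_nQ'_\ell$ contain half-disks converging to a half-disk of $P'_\infty$ on one side of $P_\infty$. By continuity, $f^+$ is constant on this half-disk, equal to $u=f^+(x)$. Its points near $x$ and off $P_\infty$ are therefore interior to $Y_u$. So $g_nt=u$ for large $n$, and hence $g_nP=P_\infty$.

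Symmetrically, $g_nP'=P'_\infty$ for large $n$. So $g_n\ell$ is eventually the line through $x$. Then a nontrivial element of $G$ preserves $\ell$, and its two fixed points are the ends of $\ell$. This is a contradiction.

\smallskip
\emph{Step 3: There is only one line.}
The limit set of $Q'_\ell$ is connected and contains two points, so $Q'_\ell$ accumulates on a component of $C'-C$. So does $Q$. Since $C'-C$ has only two components, there is only one $\ell$.
\end{proof}

This proves (3) of Theorem A. The next theorem completes the proof.

\begin{thm}
The pair $\Lambda^\pm$ collapses to $\Phi$, in the sense of Theorem A(4).
\end{thm}

\begin{proof}
\emph{Step 1: A map to the orbit space.}
Suppose $L_t\cap L_{t'}=\emptyset$. Choose branches $\beta$ at $t$ and $\beta'$ at $t'$ with $L_{t'}\subset U_\beta$ and $L_t\subset U_{\beta'}$. Then $X-U_\beta$ and $X-U_{\beta'}$ are disjoint. By Lemma \ref{circles}(3), the disks $D_\beta^*$ and $D_{\beta'}^*$ have disjoint closures. By (M2), $H(D_\beta^*)$ and $H(D_{\beta'}^*)$ are disjoint, and so $Y_t\cap Y_{t'}=\emptyset$.

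Hence, for each $x$, the leaves $L_{f^+(x)}$ and $L_{f^-(x)}$ meet in an orbit $p(x)$. Its endpoints depend continuously on $x$. Since orbits are uniform quasigeodesics, if $x_n\to x$ then the orbits $p(x_n)$ meet a fixed compact set. Any limit of them lies in both $L_{f^\pm(x)}$, and so equals $p(x)$. Thus $p$ is continuous.

\smallskip
\emph{Step 2: A map to $M$.}
The space $\{(x,y):y\in p(x)\}/G$ is a principal $\BR$-bundle over $M$, so it has a section. This gives an equivariant map $c:X\to X$ with $c(x)\in p(x)$. It moves points a bounded distance, and it covers a map homotopic to the identity.

The map $f^\pm$ is constant on each leaf and each complementary region of $\tL^\pm$. So $c$ sends leaves into leaves, and it sends each line of $\tL^+\cap\tL^-$ and each component of $X-(\tL^+\cup\tL^-)$ into an orbit. Along any given orbit, some stable face crosses some unstable face. Their circles then cross, so the corresponding planes meet in a line, which is sent into the given orbit.

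\smallskip
\emph{Step 3: Making $c$ injective on lines.}
We use Fuller's averaging method [Fu]. Parametrize a line $\ell$ by arclength, and write $c(\ell(\sigma))=\Phi_{\alpha(\sigma)}(c(\ell(0)))$. By Theorem \ref{transverse}, $\alpha$ tends to $+\infty$ at one end and to $-\infty$ at the other.

There is $\sigma_0>0$ such that $\alpha(\sigma+\sigma_0)\ne\alpha(\sigma)$ for all lines and all $\sigma$. Otherwise there are arbitrarily long arcs with equal values of $\alpha$ at their ends. If the oscillation of $\alpha$ on these arcs is bounded, center them at their midpoints. If not, center them where $\alpha$ differs most from its value at the ends. By compactness of $\Lambda^+\cap\Lambda^-$, we obtain a limit line on which $\alpha$ is bounded or has a global extremum. Both are impossible.

So the average $\bar\alpha(\sigma)$ of $\alpha$ over $[\sigma-\sigma_0/2,\sigma+\sigma_0/2]$ is a homeomorphism of $\BR$. The difference $\bar\alpha-\alpha$ is a well-defined continuous function on $\Lambda^+\cap\Lambda^-$. Extend it to $M$, and lift the extension to a function $w$ on $X$. Then $x\mapsto\Phi_{w(x)}(c(x))$ is the required map.
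\end{proof}

\section{Concluding Remarks}

Apart from Theorem \ref{CL}, the proofs use only that $\Phi$ has no perfect fits. They apply, for instance, to the suspension of any orientation-preserving pseudo-Anosov map of a closed hyperbolic surface. If the map has a singularity with an odd number of prongs, then its laminations are not transversely orientable in any finite cover. So this case cannot be reached from [Co1] by passing to a cover.

Theorem B concerns distinct circles. For equal circles, the conjecture in the last section of [Co1] fails in general. Take a closed hyperbolic 3-manifold with an embedded two-sided totally geodesic surface $S$. In a collar, the metric is $d\tau^2+\cosh^2\!\tau\,g_S$. Replace $\cosh\tau$ near $0$ by a smooth convex function which equals a constant $w$ on $[-\epsilon,\epsilon]$. The new metric has nonpositive curvature, and $\tilde S\times[-\epsilon,\epsilon]$ is a convex product region in $X$. Minimal graphs in this region are calibrated there, and the nearest point projection shows that they are least area planes in $X$. Let $r$ be the signed distance from a geodesic of $\tilde S$. For small $c>0$, the solution of
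\[
\cosh(r/w)\,h'(r)=c\sqrt{1+h'(r)^2},\qquad h(0)=0,
\]
gives such a graph. It meets $\tilde S\times\{0\}$ transversely in a line, and the two planes span the same circle.

We do not settle the Disjoint Planes Conjecture for arbitrary distinct curves, nor the straightening problem for arbitrary essential laminations. The identity of Lemma \ref{balance} needs no hypothesis on stabilizers. The sign of its terms, however, comes from (M4), and this is where we use that the leaves have cyclic fundamental group.

\begin{thebibliography}{FHS}

\bibitem[Ba]{Ba} V. Bangert, \emph{On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 95--138.

\bibitem[BL]{BL} V. Bangert and U. Lang, \emph{Trapping quasiminimizing submanifolds in spaces of negative curvature}, Comment. Math. Helv. 71 (1996), 122--143.

\bibitem[Ca]{Ca} D. Calegari, \emph{Bounded cochains on 3-manifolds}, arXiv:math/0111270.

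\bibitem[CL1]{CL1} D. Calegari and I. Loukidou, \emph{Zippers}, arXiv:2411.15610.

\bibitem[CL2]{CL2} D. Calegari and I. Loukidou, \emph{CaTherine wheels}, arXiv:2604.24619.

\bibitem[Co1]{Co1} B. Coskunuzer, \emph{Uniform 1-cochains and genuine laminations}, Topology 45 (2006), 751--784. Numbering refers to arXiv:math/0304094.

\bibitem[Co2]{Co2} B. Coskunuzer, \emph{Properly embedded least area planes in Gromov hyperbolic 3-spaces}, Proc. Amer. Math. Soc. 136 (2008), 1427--1432.

\bibitem[Co3]{Co3} B. Coskunuzer, \emph{Number of least area planes in Gromov hyperbolic 3-spaces}, Proc. Amer. Math. Soc. 138 (2010), 2923--2937.

\bibitem[Fe1]{Fe1} S. Fenley, \emph{Foliations with good geometry}, J. Amer. Math. Soc. 12 (1999), 619--676.

\bibitem[Fe2]{Fe2} S. Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. 16 (2012), 1--110.

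\bibitem[FHS]{FHS} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983), 609--642.

\bibitem[Fu]{Fu} F. B. Fuller, \emph{On the surface of section and periodic trajectories}, Amer. J. Math. 87 (1965), 473--480.

\bibitem[Ga]{Ga} D. Gabai, \emph{On the geometric and topological rigidity of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 10 (1997), 37--74.

\bibitem[GO]{GO} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989), 41--73.

\bibitem[Mc]{Mc} C. McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Studies 142, Princeton Univ. Press, 1996.

\bibitem[MY]{MY} W. Meeks and S.-T. Yau, \emph{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology 21 (1982), 409--442.

\bibitem[Mo]{Mo} L. Mosher, \emph{Dynamical systems and the homology norm of a 3-manifold I}, Duke Math. J. 65 (1992), 449--500.

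\bibitem[So]{So} T. Soma, \emph{Existence of least area planes in hyperbolic 3-space with co-compact metric}, Topology 43 (2004), 705--716.

\end{thebibliography}

\end{document}
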